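\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Th*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\title[Non-split Banach supermanifolds]{Non-split Banach supermanifolds\\ and the failure of de Rham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

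\begin{document}

\begin{abstract}
We prove that Batchelor's splitting theorem is false for smooth Banach supermanifolds in the sense of Molotkov--Sachse, already in odd dimension two and over a contractible open subset of a Banach space. The cause is a rigidity theorem: a $\cC^1$ function on $\ell^\infty(\Gamma)$ takes the same value at the origin and at all but $\aleph_1$ of the unit vectors. The same theorem settles three basic questions on ordinary metrisable Banach manifolds. De Rham's theorem fails, the comparison map being in general neither injective nor surjective. A linear connection need not exist. Finally, there is a connected abelian Banach--Lie group on which every smooth function is constant. All proofs are in ZFC. The model spaces are non-separable.
\end{abstract}

\maketitle

\section{Introduction}

The first structure theorem of supergeometry, due to Batchelor \cite{Bat} and Gaw\c edzki \cite{Gaw}, says that a finite-dimensional smooth supermanifold is \emph{split}: up to a non-canonical isomorphism, it is a vector bundle whose fibres have been declared odd. Over the complex numbers this is false \cite{Green}, and the most prominent counterexample is the moduli space of super Riemann surfaces \cite{DW,CDN}. Over the reals, the theorem has been extended in many directions, recently to equivariant situations \cite{Mas} and to $\cC^\infty$-superschemes \cite{ORT}.

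Spaces of fields and of superconformal structures call for supermanifolds of infinite dimension. Molotkov \cite{Mol} and Sachse \cite{Sac} defined Banach supermanifolds as functors on Grassmann algebras. Alldridge--Laubinger \cite{AL} showed that this definition recovers the usual ones in finite dimensions, and extended it to general model spaces and base fields. It is natural to ask whether the smooth objects so obtained are ever more than vector bundles. They are not if the underlying manifold, the \emph{body}, admits smooth partitions of unity \cite{Mol,Sch}. But many Banach spaces have no smooth function with bounded non-empty support \cite{Kur,BF}, and then the usual proof is unavailable.

The same gap is present in the foundations of global analysis. Smooth partitions of unity are the standard hypothesis in de Rham's theorem \cite[\S~34]{KM} and in the construction of connections \cite{Lang}, and that smooth functions separate points is imposed as an axiom in \cite[\S~27]{KM}. The absence of partitions of unity does not by itself make any of these statements false. For instance, the Poincar\'e lemma holds on every Banach space, and Atkin \cite{Atk} has proved extension theorems for smooth functions on separable manifolds without using them. To our knowledge, no counterexample to any of the four statements was known for metrisable Banach manifolds. We give counterexamples to all of them.

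\smallskip\noindent
Let us explain the mechanism. Let $f$ be a $\cC^1$ function on $\ell^\infty(\Gamma)$. We wish to compare its values at $0$ and at a unit vector $e_\gamma$. Move the first point in the direction $1_B$ and the second in the direction $1_B-e_\gamma$, where $B\subset\Gamma$ contains $\gamma$ and may be changed along the way. After unit time, the two points coincide. The derivatives of $f$ are finitely additive measures, so the difference of the two values of $f$ is stationary if these measures vanish on $B\setminus\{\gamma\}$, and if the derivative at the first point has no atom at $\gamma$.

The first condition alone is trivial to meet, by taking $B=\{\gamma\}$. The point is to meet it with sets $B$ from a stock of only $\aleph_1$ sets, fixed \emph{before} $\gamma$ is chosen. Then the first point stays in a subspace of density $\aleph_1$, along which the derivatives of $f$ have at most $\aleph_1$ atoms altogether, and $\gamma$ can be chosen to avoid them. We shall see that such a stock exists.

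\smallskip\noindent
Our main results (Theorems \ref{th:rigid}, \ref{th:batchelor}, \ref{th:derham}, \ref{th:liouville}) are as follows. Call a real Banach space \emph{wide} if it contains an isomorphic copy of $\ell^\infty(\omega_2)$. Examples are $\ell^\infty(\Gamma)$ for $|\Gamma|\geqslant\aleph_2$, and the bidual of $\ell^\infty$.

\begin{Th*}
If $f:\ell^\infty(\Gamma)\to\R$ is continuously Fr\'echet differentiable, then $f(e_\gamma)=f(0)$ for all but at most $\aleph_1$ indices $\gamma\in\Gamma$.
\end{Th*}

\begin{Th*}
Let $E=E_0\oplus E_1$ be a graded Banach space with $E_0$ wide, and let $n$ be an integer, $2\leqslant n\leqslant\dim E_1$. There is a Hausdorff supermanifold modelled on $E$, whose body is a contractible open subset of $E_0$, which is split up to order $n-1$ but not up to order $n$. For $n=2$, it is not even projected.
\end{Th*}

\begin{Th*}
Let $E_0$ be wide. There is an open subset of $E_0$, homotopy equivalent to a circle, on which every closed $1$-form is exact. There is a contractible metrisable manifold modelled on $E_0$ which carries a closed, non-exact $2$-form, and which admits no linear connection.
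\end{Th*}

\begin{Th*}
If $|\Gamma|\geqslant\aleph_2$, then $\ell^\infty(\Gamma)$ has a discrete subgroup $D$ such that every smooth function on the Banach--Lie group $\ell^\infty(\Gamma)/D$ is constant.
\end{Th*}

Thus real Banach manifolds can behave like compact complex manifolds. This is not a matter of size alone, since Hilbert spaces of every dimension admit smooth partitions of unity \cite{Tor}. Our method does need non-separable spaces. We do not decide whether the theorems of Batchelor and de Rham hold for all separable Banach manifolds.

The rigidity theorem has several ancestors. Bonic--Frampton \cite{BF} found a maximum principle for smooth functions on spaces without bump functions. H\'ajek \cite{Haj} proved that functions on $c_0$ with uniformly continuous derivative are weakly sequentially continuous, and Dineen \cite{Din} that entire functions on complex $\ell^\infty$ are bounded on the unit vectors. The maximum principle does not prescribe the distant points at which a value is approached, and the other two results use uniformity or analyticity. Our applications need exact equality at prescribed points, without any uniformity.

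\medskip\noindent
The paper is organised as follows. Section \ref{s:rigid} proves the rigidity theorem. Section \ref{s:man} contains the applications to manifolds, and Section \ref{s:super} those to supermanifolds. Throughout, the base field is $\R$, and \emph{smooth} means $\cC^\infty$. On Banach spaces, the smooth maps of \cite{AL} are the usual ones.

\section{Smooth functions on $\ell^\infty(\Gamma)$}\label{s:rigid}

We first construct the stock of directions described above, and then use it to move the two points together.

\subsection{Free sets for families of measures}

\begin{para}
An ordinal is identified with the set of smaller ordinals, and $\rho[A]$ denotes the image of a set $A$ under a map $\rho$. A subset of $\omega_2$ is \emph{bounded} if it is contained in some $\beta<\omega_2$; equivalently, it has at most $\aleph_1$ elements. Let $S\subset\omega_2$ be the set of ordinals of cofinality $\omega$. We call a subset of $\omega_2$ \emph{large} if it contains $S\cap C$ for some closed unbounded $C\subset\omega_2$.

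We use the following standard facts \cite[Chapters 8 and 9]{Jech}. Large sets are non-empty, and an intersection of at most $\aleph_1$ large sets is large. The following sets are large: the complement of a bounded set, the set of limit points of an unbounded set, and the set of ordinals closed under a given map $\omega_2^k\to\omega_2$. Finally, there are $\aleph_3$ unbounded subsets of $\omega_2$ with pairwise bounded intersections.

By a \emph{measure} we mean a finite, non-negative, finitely additive function on all subsets of a set. Given a family of sets with pairwise null intersections, only countably many of its members have positive measure.
\end{para}

The next proposition is a covering version of Rosenthal's lemma \cite{Ros}, which extracts a single approximately free set.

\begin{proposition}\label{prop:free}
Let $(\nu_\gamma)_{\gamma<\omega_2}$ be measures on $\omega_2$. Some large set is the union of at most $\aleph_1$ sets $B$, each of which satisfies
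\[
\nu_\gamma(B\setminus\{\gamma\})=0\quad\text{for all }\gamma\in B .
\]
\end{proposition}

The \emph{proof} requires a supply of almost everywhere different partitions. The argument for it is adapted from Shelah's work on saturated ideals \cite[Chapter XIII]{She}, and we give it in full.

\begin{lemma}\label{lem:trans}
There are large sets $L_\xi$ and maps $h_\xi:L_\xi\to\omega_1\times\omega_1$, for $\omega_2\leqslant\xi<\omega_3$, such that any two of these maps agree only on a bounded set.
\end{lemma}

\begin{proof}
Let $(A_\zeta)_{\zeta<\omega_3}$ be unbounded subsets of $\omega_2$ with pairwise bounded intersections. For $\gamma\in S$, fix a surjection $\pi_\gamma:\omega_1\to\gamma$, and for $i<\omega_1$, put
\[
Z(\gamma,i)=\{\zeta<\omega_3\mid A_\zeta\cap\pi_\gamma[i]\text{ is cofinal in }\gamma\} .
\]
For $\omega_2\leqslant\xi<\omega_3$, fix a bijection $\rho_\xi:\omega_2\to\xi$. Choose $b_\xi:\omega_2\to\omega_2$ such that $A_{\rho_\xi(\alpha)}\cap A_{\rho_\xi(\beta)}\subset b_\xi(\alpha)$ whenever $\beta<\alpha$. Then the sets
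\begin{equation}\label{eq:disj}
A_{\rho_\xi(\alpha)}\setminus b_\xi(\alpha)\qquad(\alpha<\omega_2)
\end{equation}
are pairwise disjoint. Let $L_\xi$ consist of those $\gamma\in S$ for which
\begin{enumerate}
\item[(a)] $A_\xi\cap\gamma$ is cofinal in $\gamma$;
\item[(b)] $\gamma$ is closed under $b_\xi$;
\item[(c)] $\rho_\zeta[\gamma]\subset\rho_\xi[\gamma]$ for all $\zeta\in\rho_\xi[\gamma]$ with $\zeta\geqslant\omega_2$.
\end{enumerate}
Condition (c) says that $\gamma$ is closed under the partially defined map $(\alpha,\beta)\mapsto\rho_\xi^{-1}(\rho_{\rho_\xi(\alpha)}(\beta))$. Hence $L_\xi$ is large.

Let $\gamma\in L_\xi$. By (a), $A_\xi\cap\gamma$ has a countable subset which is cofinal in $\gamma$. So there is a least $i<\omega_1$ with $\xi\in Z(\gamma,i)$. If $\alpha<\gamma$ and $\rho_\xi(\alpha)\in Z(\gamma,i)$, then by (b), the set \eqref{eq:disj} meets the countable set $\pi_\gamma[i]$. Therefore $Z(\gamma,i)\cap\rho_\xi[\gamma]$ is a countable set of ordinals. Let $j<\omega_1$ be its order type, and put $h_\xi(\gamma)=(i,j)$.

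Now let $\omega_2\leqslant\zeta<\xi$, and let $\gamma\in L_\zeta\cap L_\xi$ with $\gamma>\rho_\xi^{-1}(\zeta)$. Assume that $h_\zeta(\gamma)$ and $h_\xi(\gamma)$ have the same first component $i$. Then $Z(\gamma,i)\cap\rho_\xi[\gamma]$ contains the element $\zeta$. By (c), it also contains the set $Z(\gamma,i)\cap\rho_\zeta[\gamma]$, all of whose elements are smaller than $\zeta$. Thus the second components are different.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
We treat separately the mass of $\nu_\gamma$ below $\gamma$, its mass on bounded sets above $\gamma$, and the remainder.

Define $c:\omega_2\to\omega_1$ recursively so that
\begin{equation}\label{eq:below}
\nu_\gamma(\{\beta<\gamma\mid c(\beta)=c(\gamma)\})=0 .
\end{equation}
This is possible, because only countably many of the $\aleph_1$ colour classes of $c|_\gamma$ have positive measure.

The function $\beta\mapsto\nu_\gamma([0,\beta))$ on $\omega_2$ is bounded and non-decreasing, hence eventually constant. So there is $b(\gamma)\in(\gamma,\omega_2)$ such that the measure $\nu'_\gamma(B)=\nu_\gamma(B\setminus[0,b(\gamma)))$ vanishes on all bounded sets.

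Fix $\gamma<\omega_2$ and $k\in\omega_1\times\omega_1$. By Lemma \ref{lem:trans}, the sets $h_\xi^{-1}(k)$ have pairwise $\nu_\gamma'$-null intersections. So $\nu'_\gamma(h_\xi^{-1}(k))>0$ for only countably many $\xi$. There are $\aleph_2$ pairs $(\gamma,k)$ and $\aleph_3$ indices $\xi$. Hence we can fix $\xi$ with
\begin{equation}\label{eq:above}
\nu'_\gamma(h_\xi^{-1}(k))=0\quad\text{for all }\gamma\text{ and }k .
\end{equation}

Let $L$ be the large set of all elements of $L_\xi$ which are closed under $b$. The map $(c,h_\xi)$ has at most $\aleph_1$ fibres on $L$. Let $B$ be one of them, and $\gamma\in B$. The part of $B$ below $\gamma$ is $\nu_\gamma$-null by \eqref{eq:below}. No element of $L$ lies strictly between $\gamma$ and $b(\gamma)$. The part of $B$ from $b(\gamma)$ onwards is $\nu_\gamma$-null by \eqref{eq:above}.
\end{proof}

\subsection{The rigidity theorem}

\begin{para}
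We write $1_B\in\ell^\infty(\Gamma)$ for the indicator function of $B\subset\Gamma$, and $e_\gamma=1_{\{\gamma\}}$. If $\phi$ is a bounded linear form on $\ell^\infty(\Gamma)$, let $|\phi|(B)$ be the norm of its restriction to the functions supported in $B$. Then $|\phi|$ is a measure. In particular, $\phi(e_\gamma)\neq0$ for only countably many $\gamma$.
\end{para}

\begin{theorem}\label{th:rigid}
Let $\Gamma$ be a set, and let $f:\ell^\infty(\Gamma)\to\R$ be continuously Fr\'echet differentiable. Then $f(e_\gamma)=f(0)$ for all but at most $\aleph_1$ indices $\gamma$.
\end{theorem}

In the \emph{proof}, we use a mean value inequality, obtained by the ordering argument of Bishop--Phelps and Ekeland \cite{Eke}.

\begin{lemma}\label{lem:mvt}
Let $X$ be a Banach space, $g:X\times\R\to\R$ a $\cC^1$ function, and $Y\subset X\times\R$ a closed linear subspace. Assume that $g(x,1)=0$ for all $x$. Assume further that for all $z\in Y$ and $\eps>0$, there is $(u,1)\in Y$ with $\|u\|\leqslant1$ and $|dg(z)(u,1)|<\eps$. Then $g(0,0)=0$.
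\end{lemma}

\begin{proof}
Fix $\eps>0$. Order the set of all $(x,t)\in Y$ with $0\leqslant t\leqslant1$ by declaring that $(x,t)\preceq(x',t')$ if
\[
\|x'-x\|\leqslant t'-t\quad\text{and}\quad|g(x',t')-g(x,t)|\leqslant\eps(t'-t) .
\]
A non-empty chain is a Cauchy net, and its limit is an upper bound. So there is a maximal element $z=(x,t)\succeq(0,0)$. If $t<1$, choose $u$ as in the hypothesis. Then $z\preceq z+r(u,1)$ for small $r>0$, contradicting maximality. Hence $t=1$, so that $g(z)=0$ and $|g(0,0)|\leqslant\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Assume the contrary. After restricting $f$ to the functions supported in a suitable subset, we may suppose that $\Gamma=\omega_2$ and that $f(e_\gamma)\neq f(0)$ for all $\gamma$. Put $X=\ell^\infty(\omega_2)$, and define
\[
g_\gamma(x,t)=f(x+(1-t)e_\gamma)-f(x)\qquad(x\in X,\ t\in\R) .
\]
Then $g_\gamma(x,1)=0$ and $g_\gamma(0,0)\neq0$. For $z=(x,t)$, let
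\[
\phi_\gamma^z=df(x+(1-t)e_\gamma)-df(x) .
\]
Whenever $\gamma\in B$, we have
\[
dg_\gamma(z)(1_B,1)=\phi^z_\gamma\bigl(1_{B\setminus\{\gamma\}}\bigr)-df(x)e_\gamma .
\]
For fixed $z$, apply Proposition \ref{prop:free} to the measures $|\phi_\gamma^z|$, and discard from the resulting large set the countably many $\gamma$ with $df(x)e_\gamma\neq0$. We obtain a large set $L^z$ and a family $\cB^z$ of at most $\aleph_1$ sets such that
\begin{equation}\label{eq:stock}
\text{for each }\gamma\in L^z\text{, there is }B\in\cB^z\text{ with }dg_\gamma(z)(1_B,1)=0 .
\end{equation}

Let $Q_0=\{0\}\subset X\times\R$. Let $Q_{m+1}$ be the $\Q$-linear span of $Q_m$ and of all $(1_B,1)$ with $B\in\cB^z$, $z\in Q_m$. Then $Q=\bigcup_{m\in\N}Q_m$ has at most $\aleph_1$ elements, so we may choose
\[
\gamma\in\bigcap\nolimits_{z\in Q}L^z .
\]
The closure $Y$ of $Q$ is a real linear subspace. By \eqref{eq:stock}, for every $z\in Q$, the form $dg_\gamma(z)$ vanishes on some vector $(1_B,1)\in Q$. These vectors are uniformly bounded, and $dg_\gamma$ is continuous in norm. Hence $g_\gamma$ and $Y$ satisfy the hypotheses of Lemma \ref{lem:mvt}. This gives $g_\gamma(0,0)=0$, a contradiction.
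\end{proof}

\begin{corollary}\label{cor:count}
Let $X$ be a wide Banach space, and let $f_m:X\to\R$, $m\in\N$, be smooth. There is $u\in X$ with $\|u\|>1$ and $f_m(u)=f_m(0)$ for all $m$.
\end{corollary}

\begin{proof}
Let $T:\ell^\infty(\omega_2)\to X$ be an isomorphic embedding, scaled so that $\|Te_\gamma\|>1$ for all $\gamma$. Take $u=Te_\gamma$, where $\gamma$ is exceptional for none of the functions $f_m\circ T$.
\end{proof}

\begin{remark}
Theorem \ref{th:rigid} is false for $c_0(\Gamma)$. Indeed, if $\chi$ is smooth, vanishes near $0$, and has $\chi(1)=1$, then $\sum_\gamma\chi(x_\gamma)$ is a smooth function on that space. On $\ell^\infty(\Gamma)$, linear forms show that there can be countably many exceptional indices. We do not know whether there can be $\aleph_1$ of them.
\end{remark}

\section{Banach manifolds}\label{s:man}

\subsection{Branching}

We construct an open set on which smooth functions behave as they do on the non-Hausdorff branching line of Haefliger--Reeb \cite{HR}.

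\begin{para}\label{par:omega}
Let $E_0$ be wide and $k\in\N$. Extend $k$ coordinate functionals of a copy of $\ell^\infty(\omega_2)$ to $E_0$ by the Hahn--Banach theorem. Their common kernel $X$ is again wide, and $E_0\cong X\times\R^k$. So it is enough to give examples modelled on $X\times\R^k$, for an arbitrary wide space $X$.

Fix such an $X$, with unit sphere $\Sigma$, and define open subsets of $X\times\R$ by
\begin{align*}
\Omega_0&=\{(x,s)\mid s>0\text{ or }\|x\|<1\},\\
\Omega_1&=\{(x,s)\mid s>0\text{ or }\|x\|>1\},\\
\Omega&=\Omega_0\cup\Omega_1=(X\times\R)\setminus(\Sigma\times(-\infty,0]) .
\end{align*}
Then $\Omega_0\cap\Omega_1$ is the half space $\{s>0\}$. The homotopy $(x,s)\mapsto(x,(1-r)s+r)$ retracts each of the three sets onto $X\times\{1\}$, so they are contractible.
\end{para}

The line $\{0\}\times\R$ lies in $\Omega_0$, whereas only its positive half lies in $\Omega_1$. Smooth functions on $\Omega_1$ extend along it nonetheless.

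\begin{lemma}\label{lem:branch}
For every smooth $F:\Omega_1\to\R$, the function $s\mapsto F(0,s)$ on $(0,\infty)$ is the restriction of a smooth function on $\R$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:count} to the functions $F(\cdot,s)$, where $s>0$ is rational. We obtain $u$ with $\|u\|>1$ and $F(u,s)=F(0,s)$ for these $s$, and hence for all $s>0$. The whole line $\{u\}\times\R$ lies in $\Omega_1$.
\end{proof}

\begin{corollary}\label{cor:cousin}
There are no smooth functions $F_j:\Omega_j\to\R$ with $F_0-F_1=1/s$ on $\{s>0\}$. Hence $H^1(\Omega,\cC^\infty)\neq0$, and the line bundle with transition function $e^{1/s}$ on the contractible set $\Omega$ is not smoothly trivial.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:branch}, $F_0(0,s)-F_1(0,s)$ is bounded as $s\downarrow0$. For the last assertion, take the logarithm of the absolute value of a nowhere vanishing section.
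\end{proof}

\subsection{De Rham cohomology and connections}

\begin{para}
Let $M$ be a metrisable Banach manifold. The Poincar\'e lemma holds locally on $M$. It follows that closed $1$-forms are exact if $M$ is simply connected, and that there are comparison maps
\[
I^k:H^k_{dR}(M)\to H^k(M;\R)
\]
to singular cohomology, given by integration over smooth cycles. The map $I^0$ is bijective, and $I^1$ is injective.

A \emph{linear connection} on $M$ is given in each chart by a smooth Christoffel map $C(z)(v,w)$, bilinear in $v$ and $w$. Under a change of charts $\varphi$, it transforms according to
\begin{equation}\label{eq:christ}
\tilde C(\varphi(z))\bigl(d\varphi(z)v,d\varphi(z)w\bigr)=d\varphi(z)\,C(z)(v,w)-d^2\varphi(z)(v,w) .
\end{equation}
\end{para}

\begin{theorem}\label{th:derham}
Let $X$ be a wide Banach space.
\begin{enumerate}
\item[(i)] The open set $U=(X\times\R)\setminus(\Sigma\times\{0\})$ is homotopy equivalent to a circle, but $H^1_{dR}(U)=0$.
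\item[(ii)] There is a smooth manifold $P$, modelled on $X\times\R^2$ and homeomorphic to $\Omega\times\R$, with $H^2_{dR}(P)\neq0$.
\item[(iii)] The manifold $P$ admits no linear connection.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The set $U$ is the union of the contractible open sets $\Omega^+=\Omega$ and $\Omega^-=-\Omega$. Their intersection is $(X\setminus\Sigma)\times\R$. It has two components, and both are contractible, because the unit sphere of an infinite-dimensional Banach space is contractible. Hence $U$ has the homotopy type of the suspension of two points.

Let $\alpha$ be a closed $1$-form on $U$, and write $\alpha=dF^\pm$ on $\Omega^\pm$. The difference $F^+-F^-$ is constant on each of the two components. Apply Corollary \ref{cor:count} to the functions $F^+(\cdot,1/m)$ and $F^-(\cdot,-1/m)$, $m\geqslant1$. Letting $m\to\infty$, we find $u$ with $\|u\|>1$ and $F^\pm(u,0)=F^\pm(0,0)$ for both signs. So the two constants are equal, and $\alpha$ is exact.

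(ii) For $s>0$, let $h(s)=1/s+\sin(1/s)$, so that $h'(s)=-s^{-2}(1+\cos(1/s))$. At the points $s_m=1/((2m+1)\pi)$, we have
\begin{equation}\label{eq:h}
h(s_m)=s_m^{-1},\qquad h'(s_m)=h''(s_m)=0,\qquad h'''(s_m)=-s_m^{-6} .
\end{equation}
Define $P$ by gluing $\Omega_0\times\R$ to $\Omega_1\times\R$ over $\{s>0\}$, by means of
\[
\varphi(x,s,p)=(x,s,p+h'(s)) .
\]
This is a principal $\R$-bundle over $\Omega$. A continuous partition of unity provides a continuous section, so $P$ is homeomorphic to $\Omega\times\R$.

The closed form $dp\wedge ds$ is invariant under $\varphi$, and so it is defined on $P$. Assume that it equals $d\alpha$. In the $j$th chart, $\alpha-p\,ds$ is closed, and hence equals $dF_j$ for a smooth function $F_j$ on $\Omega_j\times\R$. Since $\varphi^*(p\,ds)=p\,ds+dh$, we obtain
\[
F_0-F_1\circ\varphi=h+c\quad\text{on }\{s>0\}
\]
for some constant $c$. By \eqref{eq:h}, $\varphi$ fixes the points $z_m=(0,s_m,0)$, so
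\[
F_0(z_m)-F_1(z_m)=s_m^{-1}+c .
\]
The left hand side is bounded by Lemma \ref{lem:branch}, applied to $F_1(\cdot,\cdot,0)$. This is a contradiction.

(iii) Given a connection, let $G_j(x,s)$ be the $p$-component of $C(x,s,0)(\partial_s,\partial_s)$ in the $j$th chart. This is a smooth function on $\Omega_j$. By \eqref{eq:h}, we have $\varphi(z_m)=z_m$ and $d\varphi(z_m)=\id$. Hence \eqref{eq:christ} gives
\[
G_0(0,s_m)-G_1(0,s_m)=h'''(s_m)=-s_m^{-6},
\]
which again contradicts Lemma \ref{lem:branch}.
\end{proof}

In particular, $P$ is homeomorphic to an open subset of its model space, but not diffeomorphic to an open subset of any Banach space. Moreover, nothing can be said about the maps $I^k$ in general, beyond the two elementary facts recalled above.

\begin{corollary}
Among metrisable manifolds modelled on a given wide space, $I^k$ can fail to be surjective for each $k\geqslant1$, and can fail to be injective for each $k\geqslant2$.
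\end{corollary}

\begin{proof}
Let $T^j$ be the $j$-dimensional torus. Let $c$ be a smooth loop generating $\pi_1(U)$. Integrating a closed $k$-form on $U\times T^{k-1}$ along $T^{k-1}$ gives a closed $1$-form on $U$, which is exact. So every closed $k$-form has period zero on the cycle $c\times T^{k-1}$, whose real homology class is non-zero.

Next, $H^k(P\times T^{k-2};\R)=0$. The product of $dp\wedge ds$ with a volume form of $T^{k-2}$ is not exact, since otherwise, integration along $T^{k-2}$ would show that $dp\wedge ds$ is exact. Both manifolds are modelled on $X\times\R^k$, so \ref{par:omega} applies.
\end{proof}

\begin{remark}
The failure also occurs for a familiar group. Let $|\Gamma|\geqslant\aleph_2$, and consider the unitary group $\ell^\infty(\Gamma)/\ell^\infty(\Gamma,\mathbb Z)$ of the von Neumann algebra $\ell^\infty(\Gamma,\mathbb C)$. A closed $1$-form lifts to $df$ on $\ell^\infty(\Gamma)$, and its period on the $\gamma$th coordinate circle is $f(e_\gamma)-f(0)$. So all but $\aleph_1$ of these periods vanish. The circles are linearly independent in real homology. Hence there is a class in $H^1$ with the value $1$ on each of them, and no form represents it.
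\end{remark}

\subsection{A Lie group without smooth functions}

Infinite-dimensional Banach spaces have discrete subgroups which are within bounded distance of every point; compare \cite{DOSZ}. We construct such a subgroup so that Theorem \ref{th:rigid} applies at every point.

\begin{theorem}\label{th:liouville}
Let $|\Gamma|\geqslant\aleph_2$ and $X=\ell^\infty(\Gamma)$. There is a discrete subgroup $D\subset X$ such that every continuously Fr\'echet differentiable function on the connected abelian Banach--Lie group $G=X/D$ is constant.
\end{theorem}

\begin{proof}
Both the cardinality and the density of $X$ are equal to $\kappa=2^{|\Gamma|}>\aleph_2$. Enumerate $X$ as $(v_\xi)_{\xi<\kappa}$, and partition $\Gamma$ into sets $\Gamma_\gamma$, $\gamma<\omega_2$, each of cardinality $|\Gamma|$. Order the pairs $(\xi,\gamma)$ lexicographically. Each pair has fewer than $\kappa$ predecessors.

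We define vectors $a_{\xi\gamma}$ recursively. Let $V$ be the real span of $v_\xi$ and of the vectors already defined. Its image under restriction to $\Gamma_\gamma$ has density less than $\kappa$, so it is not dense in $\ell^\infty(\Gamma_\gamma)$. By Riesz's lemma, there is a unit vector $u_{\xi\gamma}$, supported in $\Gamma_\gamma$, at distance at least $1/2$ from $V$. Put
\[
a_{\xi\gamma}=v_\xi+u_{\xi\gamma} .
\]
This vector has distance at least $1/2$ from the span of its predecessors. Considering the last term, we see that every non-trivial integral combination of the $a_{\xi\gamma}$ has norm at least $1/2$. So they form a basis of a discrete subgroup $D$.

Let $f:X\to\R$ be $\cC^1$ and $D$-periodic, and fix $\xi$. The $u_{\xi\gamma}$ have disjoint supports, so the pointwise sum $Ty=\sum_\gamma y_\gamma u_{\xi\gamma}$ defines a linear isometry $T:\ell^\infty(\omega_2)\to X$. By Theorem \ref{th:rigid}, applied to $y\mapsto f(v_\xi+Ty)$, there is $\gamma$ with
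\[
f(v_\xi)=f(v_\xi+u_{\xi\gamma})=f(a_{\xi\gamma})=f(0) .
\]
Since $v_\xi$ is an arbitrary point of $X$, the function $f$ is constant.
\end{proof}

\begin{corollary}\label{cor:liouville}
Every smooth map from $G$ to a Hausdorff locally convex space is constant. All smooth vector fields and differential forms on $G$ are translation invariant, and every smooth map $G\to G$ is induced by an affine map of $X$.
\end{corollary}

\begin{proof}
For the first assertion, compose with continuous linear forms. For the others, use the trivialisation $TG=G\times X$, and apply the first assertion to the vector field, form or derivative, evaluated on constant vectors.
\end{proof}

\section{Non-split supermanifolds}\label{s:super}

\subsection{Skeletons and splittings}

We recall what we need from \cite[Sections 2, 3.1 and 3.2]{AL}.

\begin{para}
Let $E=E_0\oplus E_1$ be a graded Banach space. Let $\lambda^n=\R[\theta_1,\dotsc,\theta_n]$ be the Grassmann algebra. For any such algebra $\lambda$, denote by $\lambda^+$ its nilpotent ideal. An open set $V\subset E_0$ defines the \emph{superdomain} $\underline E_V$, which is the functor
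\[
\lambda\mapsto V\times(E\otimes\lambda^+)_0\subset(E\otimes\lambda)_0 .
\]
Morphisms of superdomains are the natural transformations whose components are smooth with $\lambda_0$-linear derivatives.

A morphism $f:\underline E_V\to\underline F_{V'}$ is the same as its \emph{skeleton} $(f_k)_{k\geqslant0}$. Here $f_0:V\to V'$ is smooth. For $k\geqslant1$, $f_k(q)$ is an alternating $k$-linear map from $E_1$ to $F_0$ or $F_1$, according as $k$ is even or odd, which is jointly smooth in $q\in V$ and its arguments. The correspondence is
\begin{equation}\label{eq:skel}
f(q+n_0+n_1)=\sum_{m,k\geqslant0}\frac1{m!\,k!}\,d^mf_k(q)(n_0,\dotsc,n_0,n_1,\dotsc,n_1),
\end{equation}
where $n_0\in E_0\otimes\lambda_0^+$ occurs $m$ times and $n_1\in E_1\otimes\lambda_1$ occurs $k$ times.

Superdomains can be glued along any cocycle of isomorphisms of open subfunctors, and this yields a supermanifold $\cM$. Its \emph{body} $M=\cM(\R)$ is glued by the terms $f_0$, and $\cM$ is Hausdorff if and only if $M$ is. These terms also define a purely even supermanifold $\underline M$.
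\end{para}

\begin{definition}
A supermanifold $\cM$ is \emph{split up to order $n$} if it has an atlas all of whose transition maps satisfy $f_k=0$ for $2\leqslant k\leqslant n$. It is \emph{split} if it has an atlas with $f_k=0$ for all $k\geqslant2$. It is \emph{projected} if there is a morphism $\cM\to\underline M$ inducing the identity of $M$.
\end{definition}

\begin{para}\label{par:gr}
A split supermanifold is projected, and is split up to every order. By \eqref{eq:skel}, the truncation $(f_k)\mapsto(f_0,f_1,0,0,\dotsc)$ is compatible with composition. Truncating the transition maps of an atlas therefore gives a split supermanifold $\gr\cM$. Passing to the union of two atlases shows that $\gr\cM$ is independent of the atlas, up to an isomorphism inducing the identity of $M$.

For $\lambda=\lambda^n$, the terms with $k>n$ in \eqref{eq:skel} vanish. Hence, if $\cM$ is split up to order $n$, there is a diffeomorphism $\cM(\lambda^n)\cong(\gr\cM)(\lambda^n)$ commuting with the projections to $M$.
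\end{para}

\subsection{Supermanifolds with contractible body}

\begin{theorem}\label{th:batchelor}
Let $E=E_0\oplus E_1$ be a graded Banach space with $E_0$ wide, and let $n$ be an integer, $2\leqslant n\leqslant\dim E_1$. There is a Hausdorff supermanifold $\cM_n$ modelled on $E$, whose body is a contractible open subset of $E_0$, such that:
\begin{enumerate}
\item[(i)] $\cM_n$ is split up to order $n-1$, but not up to order $n$;
\item[(ii)] $\cM_2$ is not projected;
\item[(iii)] $\cM_n$ is projected if $n$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $E_0=X\times\R$ as in \ref{par:omega}. Choose $y_1,\dotsc,y_n\in E_1$ and continuous linear forms $\mu_1,\dotsc,\mu_n$ on $E_1$ with $\mu_i(y_j)=\delta_{ij}$. Choose a non-zero vector $b$, in $E_0$ if $n$ is even and in $E_1$ if $n$ is odd.

The coordinate $s$ and the forms $\mu_i$ extend to $\lambda_0$-linear maps from $(E\otimes\lambda)_0$ to $\lambda_0$ and $\lambda_1$, respectively. Put $\mu(z)=\mu_1(z)\dotsm\mu_n(z)$. Over $\{s>0\}$, the element $s(z)$ is invertible, and
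\[
\tau(z)=z+b\otimes s(z)^{-1}\mu(z)
\]
defines an endomorphism of the superdomain $\underline E_{\{s>0\}}$.

We have $\mu_i(z)\mu(z)=0$ and $\mu(z)^2=0$, and $\tau$ changes $s$ and the $\mu_i$ only by multiples of $\mu$. Since $n\geqslant2$, it follows that $s^{-1}\mu$ is invariant under $\tau$, and likewise under the map obtained by replacing $b$ with $-b$. These two maps are therefore mutually inverse. The non-zero terms of the skeleton of $\tau$ are
\[
\tau_0=\id,\qquad\tau_1=\id,\qquad\tau_n(x,s)=s^{-1}(\mu_1\wedge\dotsb\wedge\mu_n)\,b .
\]
Let $\cM_n$ be obtained by gluing $\underline E_{\Omega_0}$ to $\underline E_{\Omega_1}$ by means of $\tau$. Its body is $\Omega$, it is split up to order $n-1$, and $\gr\cM_n=\underline E_\Omega$. If $n$ is odd, then $\tau$ preserves the even coordinates, which proves (iii).

Assume that $\cM_n$ is split up to order $n$, and let $W=(E\otimes(\lambda^n)^+)_0$. By \ref{par:gr}, there is a diffeomorphism $\cM_n(\lambda^n)\to\Omega\times W$ over $\Omega$. Write it in the chart over $\Omega_0$ as $(q,w)\mapsto(q,\psi(q,w))$, and write its inverse in the chart over $\Omega_1$ as $(q,w)\mapsto(q,\psi'(q,w))$. Then $\psi$ is smooth on $\Omega_0\times W$, $\psi'$ is smooth on $\Omega_1\times W$, and
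\[
\tau(q,w)=\bigl(q,\psi'(q,\psi(q,w))\bigr)\quad\text{for }q\in\{s>0\} .
\]
Take $w=\sum_iy_i\theta_i$. For $q=(x,s)$, we have $\tau(q,w)=(q,w+s^{-1}b\,\theta_1\dotsm\theta_n)$. Choose a continuous linear form $\ell$ on $W$ with $\ell(w)=0$ and $\ell(b\,\theta_1\dotsm\theta_n)=1$. Since $(0,s)\in\Omega_0$ for every real $s$, the formula
\[
F(x,s)=\ell\Bigl(\psi'\bigl((x,s),\psi((0,s),w)\bigr)\Bigr)
\]
defines a smooth function on $\Omega_1$. It satisfies $F(0,s)=1/s$ for $s>0$, contradicting Lemma \ref{lem:branch}. This proves (i).

Finally, assume that $\cM_2$ has a projection. By \eqref{eq:skel}, its expression in the $j$th chart is of the form
\begin{equation}\label{eq:proj}
q+v\,\theta_1\theta_2+y_1\theta_1+y_2\theta_2\longmapsto q+(v+u_j(q))\,\theta_1\theta_2\qquad(q\in\Omega_j,\ v\in E_0),
\end{equation}
where $u_j:\Omega_j\to E_0$ is smooth. Compatibility with $\tau$ gives $u_0-u_1=s^{-1}b$ on $\{s>0\}$. Composing with a continuous linear form which takes the value $1$ at $b$, we contradict Corollary \ref{cor:cousin}. This proves (ii).
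\end{proof}

\subsection{Supertori}

Over the group of Theorem \ref{th:liouville}, non-split supermanifolds arise just as they do over compact complex tori.

\begin{para}
Let $G=X/D$ be that group. Let $E_0=X$ and $E_1=\R^2$, with basis $y_1,y_2$ and odd coordinates $\eta_1,\eta_2$. An additive map $\chi:D\to X$ defines an action of $D$ on $\underline E$ by
\[
a\cdot(x,\eta_1,\eta_2)=(x+a+\chi(a)\eta_1\eta_2,\eta_1,\eta_2) .
\]
If $V,V'\subset X$ are open balls of radius $1/8$, there is at most one $a\in D$ such that $V+a$ meets $V'$. Gluing the superdomains over all such balls by means of the action, we obtain a Hausdorff supermanifold $\cT_\chi$ with body $G$, and $\gr\cT_\chi=\cT_0$.
\end{para}

\begin{proposition}
The supermanifold $\cT_\chi$ is projected if and only if $\chi$ is the restriction of a bounded linear operator on $X$. There are maps $\chi$ for which this is not the case.
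\end{proposition}

\begin{proof}
As in \eqref{eq:proj}, a projection is given in the charts by $(x,\eta_1,\eta_2)\mapsto x+u(x)\eta_1\eta_2$. The local maps $u$ agree on overlapping balls, and so define a smooth map $u:X\to X$. Compatibility with the remaining transition maps means that
\[
u(x+a)+\chi(a)=u(x)\quad\text{for all }x\in X,\ a\in D .
\]
If $\chi$ is the restriction of a bounded operator $A$, then $u=-A$ is a solution. Conversely, the derivative of any solution is $D$-periodic, and hence constant by Corollary \ref{cor:liouville}. Then $\chi=-du(0)|_D$.

Finally, the vectors $a_{0\gamma}$ form a bounded infinite subset of a basis of $D$, and $\chi$ may be chosen unbounded on this subset.
\end{proof}

\end{document}
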